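\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\rank}{rank}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}

\title{Tight Bounds for the Online Elicitation of\\ Necessarily Optimal Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many queries are needed to find a house allocation that is optimal under every completion of the answers. \citet{Pet22} showed that the best deterministic competitive ratio for eliciting a necessarily rank-maximal (NRM) matching with next-best queries is $\frac32$, and left gaps in two further query models. We close all of these gaps, for both deterministic and randomized algorithms. In the hybrid-query model, where the ratio was known to lie between $\frac32$ and $6$, it is exactly $2$, and with randomization it is asymptotically $\frac{e}{e-1}$. In the set-compare model it is $\Theta(n)$ even with randomization, which answers Peters' main open question in the negative. In the next-best model, no randomized algorithm beats $\frac32$. Finally, for necessarily Pareto optimal (NPO) matchings in the hybrid-query model, the optimal ratio is $\Theta(n^{1/3})$.
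\end{abstract}

\section{Introduction}
In the house allocation problem, $n$ agents rank $n$ houses and every agent is to receive one house \citep{HyZe79}. Two standard requirements on the allocation are \emph{Pareto optimality} \citep{AbSo98} and the stronger \emph{rank-maximality} \citep{IKMMP06}. Both are defined in terms of complete rankings, although a small part of the rankings often suffices to verify them.

Consider a lecturer who hands out seminar topics and has asked the students for their first few choices. Some students and some topics are still in play. She can keep asking for one more choice at a time, hoping that the conflicts resolve soon. She can also ask a student where each remaining topic stands in that student's list, which is expensive but final. When should she switch?

\citet{HMSS21} proposed to study such questions through competitive analysis. An algorithm asks queries until some matching is \emph{necessarily optimal}, and it is compared with the shortest sequence of queries that would have sufficed. For \emph{next-best} queries they found the ratio $\Theta(\sqrt n)$ for Pareto optimality and a lower bound of $\frac43$ for rank-maximality. \citet{Pet22} showed that the latter ratio is $\frac32$. Peters also introduced the \emph{hybrid-query} and \emph{set-compare} models, in which three of the four ratios remained undetermined. The question singled out as most important was whether rank-maximal matchings admit a constant, or at least sublinear, ratio in the set-compare model. All of these results concern deterministic algorithms.

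\subsection{Our results}
We determine the optimal ratio for both notions in all three models, with and without randomization; see Table~\ref{ta:results}. Ratios that grow with $n$ are determined up to a constant factor.

Our main algorithmic results are for rank-maximal matchings in the hybrid-query model. We give a deterministic algorithm that is $2$-competitive for every $n$ and a randomized algorithm with ratio $\frac e{e-1}+\cO(n^{-1/2})$, and we show that neither constant can be lowered. In the next-best model, we extend the lower bound of $\frac32$ to randomized algorithms. In the set-compare model, we raise the lower bound from $\frac32$ to $\Omega(n)$. Thus, eliciting all preferences is optimal there up to a constant factor.

For Pareto optimality, we remove the $\varepsilon$ from the bound $\cO(n^{1/3+\varepsilon})$ and extend the known lower bounds to randomized algorithms. We also show that necessary rank-maximality can be verified in polynomial time in the set-compare model, which answers another question of \citet{Pet22}.

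\begin{table}[tb]
\centering
\begin{tabular}{llccc}
 & & next-best & set-compare & hybrid-query\\ \hline
Pareto optimal & previously & $\Theta(\sqrt n)^\dag$ & $1$ & $\Omega(n^{1/3})$, $\cO(n^{1/3+\varepsilon})$\\
 & deterministic & $\Theta(\sqrt n)$ & $1$ & $\boldsymbol{\Theta(n^{1/3})}$\\
 & randomized & $\boldsymbol{\Theta(\sqrt n)}$ & $1$ & $\boldsymbol{\Theta(n^{1/3})}$\\ \hline
Rank-maximal & previously & $3/2$ & $[3/2,\cO(n)]$ & $[3/2,6]$\\
 & deterministic & $3/2$ & $\boldsymbol{\Theta(n)}$ & $\boldsymbol{2}$\\
 & randomized & $\boldsymbol{3/2}$ & $\boldsymbol{\Theta(n)}$ & $\boldsymbol{e/(e-1)+o(1)}$
\end{tabular}
\caption{Optimal competitive ratios, with new results in bold. The previous bounds are deterministic and due to \citet{HMSS21} ($\dag$) and \citet{Pet22}.}
\label{ta:results}
\end{table}

\subsection{Related Work}
The closest work is that of \citet{Pet22}. From it we take the idea of running the algorithm of \citet{IKMMP06} round by round, and the idea of switching from rank queries to house queries once few houses remain. Our Lemmas~\ref{lem:pairs} and~\ref{lem:cert} are variants of the lower bounds on certificates used there. We treat the switch as a ski rental problem for each agent. The constants $2$ and $\frac e{e-1}$ are classical for ski rental \citep{KMRS88,KMMO94}, and our multiplicative update of the buying probability follows \citet{BJN07}. These results do not transfer directly. A certificate can save a query per agent even over the best switching time, and an online algorithm can learn about later rounds by sampling agents.

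Competitive query minimization has also been studied for stable matchings \citep{BDE24} and, with next-best queries, for voting rules \citep{ShYu26}. We are not aware of any earlier improvement of the bounds of \citet{Pet22}. Our verification algorithm adapts the test for necessary winners under scoring rules of \citet{XiCo11}.

\section{Preliminaries}
We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. There is a set $A$ of $n\ge2$ agents and a set $H$ of $n$ houses. A \emph{profile} gives every agent $a$ a strict ranking of $H$, in which $h$ has position $\rank(a,h)$. A \emph{matching} $M$ is a set of disjoint pairs in $A\times H$, and $M(a)$ is the house of $a$. Unmatched agents and houses are \emph{free}.

\paragraph{Pareto optimality.} A perfect matching is \emph{Pareto optimal} if no other perfect matching is at least as good for every agent.

\paragraph{Rank-maximality.} The \emph{signature} of a matching is the vector whose $i$th entry counts its pairs of rank $i$. A matching is \emph{rank-maximal} if its signature is lexicographically maximum. Such a matching is perfect and Pareto optimal.

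\paragraph{Elicitation Protocols.} We consider three kinds of queries to an agent $a$.
\begin{itemize}
\item In the \emph{next-best} model, the $i$th query to $a$ returns the house of rank $i$.
\item In the \emph{hybrid-query} model, a \emph{rank query} $\mathcal Q(a,i)$ returns the house of rank $i$, and a \emph{house query} $\mathcal Q(a,h)$ returns $\rank(a,h)$.
\item In the \emph{set-compare} model, $\mathcal Q(a,H')$ returns the best house for $a$ in $H'\subseteq H$.
\end{itemize}
A \emph{completion} is a profile consistent with the answers. A matching is NPO (NRM) if it is Pareto optimal (rank-maximal) in every completion. A \emph{certificate} is a set of answered queries together with such a matching $M$. We write $q_a$ for its number of queries to $a$, and $\opt$ for the least number of queries in a certificate for the true profile. Two agents who were asked nothing might prefer each other's houses, so $\opt\ge n-1$. In the first two models, a query \emph{reveals} one house and its position, and we call $a$ \emph{hidden} if $a$ has not revealed $M(a)$.

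An online algorithm must always end with a certificate. It is \emph{$\alpha$-competitive} if its number of queries $\alg$ satisfies $\E[\alg]\le\alpha\cdot\opt$ on every profile. Our lower bounds are exhibited for infinitely many $n$. For randomized algorithms we use the principle of \citet{Yao77}: it suffices to give a distribution on profiles under which every deterministic algorithm has $\E[\alg]\ge\alpha\,\E[\opt]$.

\paragraph{Marks.} Several constructions start from a known \emph{default} profile. A \emph{mark} $(a,i,h)$ exchanges $h$ with the house in position $i$ of the list of $a$, and it \emph{involves} these two positions. A rank query \emph{probes} the position asked for, and a house query probes the default position of the house. If the marks belong to distinct agents, the answer to a query is determined by the marks involving the probed position. We say that the query \emph{finds} these marks.

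\section{Pareto-optimal Matchings}
We begin with a bound on certificates that we use for both notions of optimality.

\begin{lemma}\label{lem:pairs}
Let $M$ be NPO in the next-best or hybrid-query model.
\begin{enumerate}
\item[(a)] Of any two hidden agents, one has revealed the house of the other. In the next-best model, at most one agent is hidden.
\item[(b)] If $r<k$ and in some completion $k$ agents are matched at a rank greater than $r$, then at least $kr/2$ queries were asked.
\end{enumerate}
\end{lemma}
\begin{proof}
There are no two agents who can each prefer the other's house, since lists are completed independently. A hidden agent can prefer any other unrevealed house to their own. In the next-best model they also prefer every revealed house. This proves (a).

For (b), suppose $x$ of the $k$ agents have an unrevealed position in $[r]$. Such an agent can have any other unrevealed house in their top $r$, and thus above their own. Hence, of any two of them, one has revealed the house of the other. The number of queries is therefore at least
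\[(k-x)r+\binom x2\ge kr-\binom{r+1}2\ge \frac{kr}2,\]
where the first inequality is equivalent to $(x-r)(x-r-1)\ge0$.
\end{proof}

The following algorithm is that of \citet{Pet22} with a different stopping rule.

\begin{theorem}\label{thm:po}
There is an $8n^{1/3}$-competitive deterministic algorithm for eliciting an NPO matching in the hybrid-query model.
\end{theorem}
\begin{proof}
In round $t$, ask every agent for rank $t$. Let $n-k_t$ be the maximum size of a matching that uses only ranks in $[t]$. Stop at the first $t$ with $k_t^2\le nt$, and take such a maximum matching $M_0$ of least total rank. Ask each of the $k_t$ free agents about each of the $k_t$ free houses, and let these agents pick their favorite remaining house in turn.

Fix a completion and a matching that is at least as good for everyone. On the agents of $M_0$ it uses only ranks in $[t]$, so it equals $M_0$ there by minimality. By induction along the picking order, it also agrees with our matching on the other agents. Thus our matching is NPO.

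We ask at most $2nt$ queries, and $\opt\ge n/2$. This settles $t=1$. Otherwise let $r=t-1$, so that $\alg\le4nr$. Since $k_r>\sqrt{nr}\ge r$, Lemma~\ref{lem:pairs} gives $\opt\ge r\sqrt{nr}/2$. The ratio is thus at most $8\min(r,\sqrt{n/r})\le8n^{1/3}$.
\end{proof}

Randomization does not improve the order of growth. Proofs not given in the main text are in the appendix.

\begin{theorem}\label{thm:polb}
No randomized algorithm for eliciting an NPO matching is $o(n^{1/3})$-competitive in the hybrid-query model, or $o(\sqrt n)$-competitive in the next-best model.
\end{theorem}

\section{Rank-Maximal Matchings}
Call a matching \emph{$t$-optimal} if it has maximum signature among the matchings that use only ranks in $[t]$. Let $U_t$ be the set of agents, and $V_t$ the set of houses, that are free in some $t$-optimal matching. These sets play the role of the even vertices in the algorithm of \citet{IKMMP06}.

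Let $M^t$ denote the pairs of $M$ of rank at most $t$. If $M$ is $t'$-optimal and $t\le t'$, then $M^t$ is $t$-optimal. Hence $A=U_0\supseteq U_1\supseteq\cdots$ and $H=V_0\supseteq V_1\supseteq\cdots$. The two sequences become empty at the same time, at the latest for $t=n$. The set $V_1$ consists of the houses that are nobody's first choice. We define the \emph{price} of agent $a$ at time $t$ as
\[m_t(a)=\begin{cases}|V_t|&\text{if }a\in U_t,\\0&\text{otherwise.}\end{cases}\]
Prices are non-increasing in $t$.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item[(a)] If $a\in U_t$ and $h\in V_t$, then some $t$-optimal matching leaves both free. In particular, $\rank(a,h)>t$.
\item[(b)] Suppose a rank-maximal matching $M$ matches $a\in U_1$ to their first choice $g$. Then $a$ has a \emph{partner}: an agent $b\ne a$ with first choice $g$ and $m_t(b)=m_t(a)$ for all $t$.
\end{enumerate}
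\end{lemma}
\begin{proof}
If two matchings use only ranks in $[t]$ and their signatures sum to twice the $t$-optimal signature, then both are $t$-optimal. We use this in both parts.

(a) Let $M_1$ and $M_2$ be $t$-optimal, with $a$ free in $M_1$ and $h$ free in $M_2$. Let $P$ be the possibly empty maximal path of $M_1\triangle M_2$ starting at $h$. It enters agents through edges of $M_1$, so it avoids $a$. Both $M_1\triangle P$ and $M_2\triangle P$ are matchings, so both are $t$-optimal. The first leaves $a$ and $h$ free.

(b) Let $r$ be maximal with $a\in U_r$. An $r$-optimal matching leaving $a$ free matches $g$ at rank $1$ to some $b\neq a$. Giving $g$ to $a$ instead shows $b\in U_r$. Conversely, let $t\ge1$ and let $b$ be free in a $t$-optimal matching $M_2$. Put $M_1=M^t-(a,g)$ and let $P$ be the maximal path of $M_1\triangle M_2$ starting at $b$. It enters houses through edges of $M_1$, so it avoids $g$. Thus $(M_1\triangle P)+(b,g)$ and $M_2\triangle P$ are matchings, and both are $t$-optimal. At most one of them covers $a$, so $a\in U_t$.
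\end{proof}

Our algorithms are instances of Algorithm~\ref{alg:main} and differ only in when they \emph{close} an agent. Keeping an agent open costs one query per round, and closing the agent costs their current price.

\begin{algorithm}[tb]
\caption{Eliciting a rank-maximal matching with a closing rule}
\label{alg:main}
\textbf{Input}: Agents $A$, houses $H$, a closing rule.\\
\textbf{Output}: An NRM matching.
\begin{algorithmic}[1]
\STATE $E\gets\emptyset$; all agents are open
\FOR{$t=1,\dots,n$}
\STATE ask $\mathcal Q(a,t)$ for every open agent $a$
\STATE add to $E$ all pairs of rank $t$ in $U_{t-1}\times V_{t-1}$
\STATE compute $U_t$ and $V_t$ from $E$
\FORALL{open agents $a$ chosen by the closing rule}
\STATE close $a$; if $a\in U_t$, ask $\mathcal Q(a,h)$ for all $h\in V_t$
\ENDFOR
\ENDFOR
\STATE return a matching of maximum signature in $E$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
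For every closing rule, Algorithm~\ref{alg:main} returns an NRM matching. Consequently, in the hybrid-query model, $\opt\le\sum_{a\in A}\min_{t\ge1}(t+m_t(a))$.
\end{lemma}
\begin{proof}
Suppose $U_{t-1}$, $V_{t-1}$ and the current set $E$, with its ranks, are the same in all completions. A closed agent in $U_{t-1}$ has revealed all of $V_{t-1}$, and an open agent is asked for rank $t$. Thus the pairs in line~4 are known. If $M$ is $t$-optimal, both ends of a pair of rank $j$ in $M$ are free in $M^{j-1}$, so $M\subseteq E$. Hence the $t$-optimal matchings are exactly the matchings of maximum signature in $E$, in every completion. The claim follows by induction. An agent closed in round $t$ is asked $t+m_t(a)$ queries.
\end{proof}

Line~5 takes polynomial time by weighted matching. We never ask an agent an $n$th query, since its answer is implied. The next lemma shows that a certificate cannot do much better than the best closing times.

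\begin{lemma}\label{lem:cert}
Consider a certificate with NRM matching $M$ in the next-best or hybrid-query model. Let $s_a$ be the first position that $a$ has not revealed, or $n+1$ if there is none.
\begin{enumerate}
\item[(a)] If $a\in U_{s_a}$, then $a$ has revealed every house of $V_{s_a}\setminus\{M(a)\}$. Hence every agent satisfies
\begin{equation}\label{eq:cert}
q_a\ge s_a-1+m_{s_a}(a)-\chi_a,
\end{equation}
where $\chi_a=1$ if $a$ is hidden, $a\in U_{s_a}$ and $M(a)\in V_{s_a}$, and $\chi_a=0$ otherwise.
\item[(b)] Let $b\ne a$. If $a$ ranks $M(b)$ first and $M(a)$ at position $\ell$ in some completion, then $b$ ranks $M(b)$ first and $M(a)$ at a position at least $\ell$ in every completion.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $s=s_a$ and suppose that $h\in V_s\setminus\{M(a)\}$ is unrevealed. By Lemma~\ref{lem:structure}, $\rank(a,h)>s$ and some $s$-optimal matching $M_1$ leaves $a$ and $h$ free. Exchange $h$ with the house in position $s$ of the list of $a$. This gives a completion in which no rank in $M$ has improved, so $M_1+(a,h)$ has a larger signature than $M$, a contradiction. Inequality~\eqref{eq:cert} follows because no house of $V_s$ is among the first $s-1$ choices of $a$.

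(b) Otherwise, exchanging the houses of $a$ and $b$ improves the signature in some completion.
\end{proof}

\begin{theorem}\label{thm:two}
Closing each agent $a$ in the first round $t_a$ with $m_{t_a}(a)\le t_a$ gives a $2$-competitive algorithm for eliciting an NRM matching in the hybrid-query model.
\end{theorem}
\begin{proof}
Fix an optimal certificate. We ask $a$ at most $C_a=\min(t_a+m_{t_a}(a),n-1)\le2t_a$ queries.

First suppose $q_a=0$ for some $a$. If $n=2$, then $\alg\le2\le2\,\opt$. If $n\ge3$, then by Lemma~\ref{lem:cert}(b) every other agent $b$ has revealed $M(b)$ first and $M(a)$ last. Thus $\opt\ge2(n-1)$, while $|V_1|\le1$ gives $\alg\le2n$.

Now assume $q_a\ge1$ for all $a$. Let $\sigma_a=2q_a-C_a$ and call $a$ \emph{bad} if $\sigma_a<0$. We show $\sum_a\sigma_a\ge0$. By the closing rule,
\begin{equation}\label{eq:early}
m_s(a)\ge m_{t_a-1}(a)\ge t_a\qquad\text{for }1\le s<t_a.
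\end{equation}
A bad agent has $s_a-1\le q_a<t_a$, which leaves two types.
\begin{itemize}
\item \emph{Type I: $s_a<t_a$.} By \eqref{eq:cert} and \eqref{eq:early}, we have $s_a=1$, $\chi_a=1$, $|V_1|=t_a$ and $q_a=t_a-1$. So $a$ has revealed exactly $V_1\setminus\{M(a)\}$.
\item \emph{Type II: $s_a=t_a$.} Then $2q_a<C_a\le q_a+1+\chi_a$, so $q_a=\chi_a=1$ and $C_a=3$. Hence $t_a=2$, $a\in U_2$ and $V_2=\{M(a)\}$.
\end{itemize}
In both cases $M(a)\in V_1$.

Suppose there is a bad agent $a$, but none of type I. Then $a$ is the only bad agent and $\sigma_a=-1$. Let $b$ receive the first choice of $a$ in $M$, necessarily at rank $1$. By Lemma~\ref{lem:structure}(a), $a$ is free in $M^2$, and giving $M(b)$ to $a$ shows $b\in U_2$. Thus $C_b=3$. Since $b$ is not bad, $\sigma_b\ge1$, and we are done.

Suppose now that $a$ has type I, and put $k=|V_1|=t_a\ge2$. Then $|V_1|=\dots=|V_{k-1}|=k$, and $C_a=2k-2+\delta$ with $\delta\in\{1,2\}$. As $C_a>k$, we have $a\in U_k$. Every agent is closed by round $k$, and at price $0$ if earlier, so $C_b\le C_a$ for all $b$. Type II can only occur if $k=2$. Hence there are at most $k$ bad agents, each with at least $k-1$ queries and thus with $\sigma\ge-\delta$.

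The matching $M$ has $n-k\ge C_a+1-k=k-1+\delta\ge k$ agents at rank $1$. It suffices to show $\sigma_b\ge\delta$ for each such agent $b$. If $q_b\ge n-k$, then $\sigma_b\ge2(k-1+\delta)-C_a=\delta$. So let $q_b<n-k$. Agent $a$ can rank $M(b)$ first and $M(a)$ at a position greater than $n-k$. By Lemma~\ref{lem:cert}(b), $b$ has revealed $M(b)$ first and $M(a)$ at a position greater than $n-k$. Thus $q_b\ge s_b\ge2$ and $\chi_b=0$. Three cases remain.
\begin{itemize}
\item If $s_b\ne t_b$, then $q_b\ge t_b+1$, either directly or by \eqref{eq:cert} and \eqref{eq:early}. So $\sigma_b\ge2$.
\item If $s_b=t_b$ and $m_{t_b}(b)=0$, then $\sigma_b\ge s_b\ge2$.
\item If $s_b=t_b$ and $m_{t_b}(b)>0$, then $C_b=C_a$ and $q_b\ge C_a-1$. So $\sigma_b\ge C_a-2\ge\delta$.\qedhere
\end{itemize}
\end{proof}

For the randomized rule, let $\rho=\frac e{e-1}$. Fix an agent with prices $m_t$, and note that these do not depend on our random choices. Set $y_1=1$ and
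\[
y_{t+1}=\begin{cases}
0&\text{if }m_t\le1,\\
y_t&\text{if }m_t\ge2\text{ and }t\le2,\\
\max\bigl(0,\ \rho-\frac{m_t}{m_t-1}(\rho-y_t)\bigr)&\text{otherwise.}
\end{cases}
\]
If the agent is open in round $t$, we close them with probability $1-y_{t+1}/y_t$. Thus $y_t$ is the probability of being open in round $t$.

\begin{lemma}\label{lem:ski}
The expected number $C$ of queries to the agent satisfies $C\le\rho(s-1+m_s)$ for all $s\ge3$, and $C\le\rho(\frac32+m_2)$.
\end{lemma}

Compared with \eqref{eq:cert}, the second bound loses half a query. We recover it from the partner.

\begin{theorem}\label{thm:rand}
In the hybrid-query model, the randomized rule elicits an NRM matching with $\E[\alg]\le\frac e{e-1}\opt+\cO(\sqrt{\opt})$. In particular, it is $\bigl(\frac e{e-1}+\cO(n^{-1/2})\bigr)$-competitive.
\end{theorem}
\begin{proof}
Fix an optimal certificate and let $C_a$ be the expected number of our queries to $a$. Call $a$ \emph{exceptional} if $a$ is hidden, or if $s_a\le2$ and $M(a)$ is not the first choice of $a$.

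If $x$ agents are hidden, then $\binom x2\le\opt$ by Lemma~\ref{lem:pairs}. For $s\in\{1,2\}$, suppose that $x_s$ other exceptional agents have $s_a=s$. They are matched at ranks greater than $s$, so they lie in $U_s$ and their houses lie in $V_s$. By \eqref{eq:cert}, each has $q_a\ge|V_s|\ge x_s$, so $x_s^2\le\opt$. Hence there are $\cO(\sqrt{\opt})$ exceptional agents. By \eqref{eq:cert} and Lemma~\ref{lem:ski}, each satisfies $C_a\le\rho(q_a+\frac52)$.

Let $a$ be non-exceptional. If $s_a\ge3$ or $a\notin U_1$, then $C_a\le\rho q_a$. Otherwise $s_a=2$, agent $a\in U_1$ receives their first choice, and $C_a\le\rho(q_a+\frac12)$. Choose a partner $b$ of $a$, so that $C_b=C_a$. Distinct agents $a$ get distinct partners, and no partner receives their first choice. If $b$ is exceptional, we charge the excess $\rho/2$ to $b$. Otherwise $s_b\ge3$, and by integrality
\[C_a+C_b\le2\rho\min(q_a+\tfrac12,\,q_b)\le\rho(q_a+q_b).\]
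Summing over all agents proves the first claim. The second follows from $\opt\ge n-1$.
\end{proof}

We next turn to lower bounds. The \emph{level} of a house is the best rank that any agent gives it. The following fact is immediate by induction on the rank.
\begin{quote}
$(\ast)$ Suppose some matching covers exactly the houses of level at most $t$, each at its level. Then the $t$-optimal matchings are exactly the matchings with this property.
\end{quote}

For $N\ge2K+1$, an \emph{$(N,K)$-block} has agents $a_1,\dots,a_N$ and \emph{private} houses $h_1,\dots,h_{N-K}$. The \emph{type} of $h_j$ is the element of $[K+1]$ congruent to $j$ modulo $K+1$. For $\ell\in[K+1]$, the $\ell$th choice of $a_i$ is a house of this block of type $\ell$, namely the one with index in $[i-K,i]$ if it exists. We always ensure that no agent outside the block has such a house among their first $\ell$ choices, so the level of a private house is its type.

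After removing any $K$ agents of a block, the rest can be matched to the private houses at their levels: give $h_j$ to the $j$th remaining agent. For $K=1$ this is a variant of the lower bound instance of \citet{Pet22}.

A \emph{selector} for a set $S$ of non-private houses is a $(\max(3,|S|),1)$-block whose set of third choices is $S$. It acts like a single agent who can take any house of $S$ at rank $3$. With these gadgets we show that both of our algorithms are optimal.

\begin{theorem}\label{thm:twolb}
For any $\varepsilon>0$, no deterministic algorithm for eliciting an NRM matching in the hybrid-query model is $(2-\varepsilon)$-competitive.
\end{theorem}

\begin{theorem}\label{thm:randlb}
For any $\varepsilon>0$, there are arbitrarily large $n$ for which no randomized algorithm for eliciting an NRM matching in the hybrid-query model is $(\frac e{e-1}-\varepsilon)$-competitive.
\end{theorem}

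In the next-best model, the lower bound of \citet{Pet22} hides one agent with a useful third choice. Asking in random order finds this agent halfway on average, so that instance only forces the ratio $\frac54$ on a randomized algorithm. We nest many such searches.

\begin{theorem}\label{thm:nb}
For any $\varepsilon>0$, no randomized algorithm for eliciting an NRM matching in the next-best model is $(\frac32-\varepsilon)$-competitive.
\end{theorem}
\begin{proof}
We first analyze a search game. Take a complete $B$-ary tree $T$ of depth $d$ with $N$ cells in each leaf. Every node places a token on an independent, uniformly random cell of its subtree. Probing a cell shows its tokens. A strategy must find the token of the root and, for each inner node, the tokens of all but at most one of its children. Let $f_d$ be the supremum, over $N$ and all strategies, of the expected fraction of unprobed cells. We claim that
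\begin{equation}\label{eq:rec}
f_d\le f_{d-1}-\tfrac12f_{d-1}^2+\tfrac1B.
\end{equation}

Fix a deterministic strategy that never repeats a probe, and let $L=NB^d$. Given the non-root tokens, the strategy follows a fixed order of the cells until it sees the root token. Hence the time $\tau$ at which this happens is uniform on $[L]$ and independent of the other tokens.

Condition on $\tau=t$. The run is then that of a strategy which pretends to see the root token at its $t$th probe. Extend it by probing the whole subtree of the child of the root whose token is missing, if there is one. This adds at most a $1/B$ fraction of the cells. On the subtree of each child, the extension is a valid strategy for depth $d-1$, with the other subtrees serving as internal randomness. So the conditional expected unprobed fraction is at most $\min(f_{d-1}+1/B,\,1-t/L)$. Averaging over $t$ and using $\int_0^1\min(f,x)\,dx=f-f^2/2$ proves \eqref{eq:rec}.

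Let $\eta\in(0,1)$ and $B\ge4/\eta^2$. As long as $f_{d-1}>\eta$, we have $f_d\le f_{d-1}-\eta^2/4$. We can therefore fix $d$ with $f_d\le\eta$.

Now we build the instance. Every node $v$ has a house $h_v$. Every inner node has a selector for the houses of its children. Every leaf has an $(N,1)$-block, whose agents are the cells and have private houses as default third choices. All agents rank a private house last. If the token of $v$ lies on $x_v$, we apply the mark $(x_v,3,h_v)$. We condition on the $x_v$ being distinct, which fails with probability at most $|T|^2/N$.

Every house can be matched at its level. To see this, we show by induction that for a node $v$ and a leaf $\ell$ in its subtree, the blocks of that subtree other than $\ell$ can take the houses of the proper descendants of $v$ at rank $3$. The selector of $v$ takes the house of the child towards $\ell$, and we recurse on this child and $\ell$. For each other child $u$, agent $x_u$ takes $h_u$, and we recurse on $u$ and the leaf of $x_u$. Finally, apply this to the root $v$ and the leaf of $x_v$, and give $h_v$ to $x_v$. Once all first and second choices and the $|T|$ matched third choices are revealed, this matching is NRM by $(\ast)$. So $\opt\le2n+|T|=(2+o(1))L$ as $N\to\infty$.

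By $(\ast)$, the output $M$ of any algorithm also matches every house at its level, and each block takes exactly one non-private house. Thus $M(x_v)=h_v$ for the root and for all but at most one child of each inner node. Each such $x_v$ was asked at least three queries. Otherwise $x_v$ could rank $h_v$ last, and giving $h_v$ to another agent of the block and rematching the private houses would improve $M$.

Regard the third query to an agent as a probe. The algorithm becomes a valid strategy if we probe all remaining cells whenever it sees two tokens on one cell or stops too early. Neither happens when the $x_v$ are distinct. Hence $\E[\alg]\ge3(1-\eta-|T|^2/N)L$. Letting $N\to\infty$ and $\eta\to0$ proves the theorem.
\end{proof}

The matching upper bound is due to \citet{Pet22}. Its proof there assumes that all other agents must be known to rank the house of a hidden agent last. This is true if the hidden agent was asked nothing, but not in general, so the appendix includes a proof that covers the remaining case.

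\begin{proposition}[\citealp{Pet22}]\label{prop:nb}
There is a $\frac32$-competitive deterministic algorithm for eliciting an NRM matching in the next-best model.
\end{proposition}

We finish with the set-compare model. Here a certificate can bound the rank of a house from above with one query, by naming all worse houses. An online algorithm first has to discover these houses.

\begin{theorem}\label{thm:sc}
The optimal competitive ratio for eliciting an NRM matching in the set-compare model is $\Theta(n)$, for both deterministic and randomized algorithms.
\end{theorem}
\begin{proof}
Eliciting everything takes $n(n-1)\le n\cdot\opt$ queries.

For the lower bound, let $k=\lfloor n/8\rfloor$ and $d=n-k-1$. There is a set $D$ of $d$ dummy houses, each the first choice of its own dummy agent. The other agents are $c$ and a set $B$ of size $k$. The other houses are $g$ and $Z=\{h_b:b\in B\}$. Fix $D'\subseteq D$ with $|D'|=\lceil2d/3\rceil$. For each $b\in B$, form $S_b\subseteq D$ by tossing a fair coin for each dummy house and including it on heads. With all sets listed in a fixed order, the preferences are
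\begin{align*}
c&:\quad g\succ D'\succ Z\succ D\setminus D',\\
b&:\quad g\succ S_b\succ h_b\succ Z\setminus\{h_b\}\succ D\setminus S_b.
\end{align*}
Call the profile \emph{good} if $|S_b|<|D'|$ for all $b$. By a Chernoff bound, this has probability $1-o(1)$. Let $M$ give $g$ to $c$, each $h_b$ to $b$, and each dummy house to its agent.

On a good profile, ask for all first choices, for the whole list of $c$, and $\mathcal Q(b,H\setminus(S_b\cup\{g\}))$ for each $b$. In every completion, a rank-maximal matching gives the dummy houses to their agents. Moreover, $h_b$ is the best house of $Z$ for $b$, and $\rank(b,h_b)\le|D'|+1<\rank(c,h)$ for all $h\in Z$. Giving $g$ to some $b$ thus replaces the rank of $(b,h_b)$ by a worse rank for $c$ and helps no other agent. Hence $M$ is the unique rank-maximal matching in every completion, and $\opt\le3n$.

So on a good profile, any algorithm must output $M$. The answers of $b$ define a partial order, whose linear extensions are the possible lists of $b$. One of them has $g$ first and puts after $h_b$ only the houses forced below $h_b$. Since exchanging the houses of $b$ and $c$ must not improve $M$, at least $n-\rank(c,h_b)\ge\lfloor d/3\rfloor$ houses are forced below $h_b$. At least $\lfloor d/3\rfloor-k$ of them are dummy houses, and each of these occurred in a query to $b$ that avoided $S_b\cup\{g\}$.

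Now toss the coins lazily. A query to $b$ that contains $g$ needs no coins. For any other query, go through its dummy houses in order, tossing the coins not yet tossed, until a member of $S_b$ is reached. This determines the answer and produces at most one new head. On a good profile, the previous paragraph shows that at least $R=k(\lfloor d/3\rfloor-k)=\Omega(n^2)$ coins are tossed. With probability $1-o(1)$, the first $R$ tosses of a fair coin contain at least $R/3$ heads. Conditioned on the profile being good, we therefore have $\E[\alg]=\Omega(n^2)$.
\end{proof}

Although a short certificate is hard to find in this model, any certificate is easy to check.

\begin{proposition}\label{prop:check}
In the set-compare model, one can decide in polynomial time whether a given matching is NRM.
\end{proposition}

\section{Discussion}
Among the six settings, randomization changes our bounds in only one, namely for rank-maximal matchings with hybrid queries. Several questions remain. We have not determined the leading constants of the ratios that grow with $n$, nor whether the lower-order term in Theorem~\ref{thm:rand} is needed. Proposition~\ref{prop:check} places the existence of an NRM matching in the set-compare model in NP, and we do not know whether this problem is NP-hard. Finally, Theorem~\ref{thm:sc} relies on certificates that query sets of linear size, which suggests studying the ratio as a function of the largest permitted set.

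\begin{thebibliography}{99}
\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1998)]{AbSo98}
A.~Abdulkadiro\u{g}lu and T.~S\"onmez. Random serial dictatorship and the core from random endowments in house allocation problems. \emph{Econometrica} 66(3):689--701, 1998.
\bibitem[Bampis et~al.(2024)]{BDE24}
E.~Bampis, K.~Dogeas, T.~Erlebach, N.~Megow, J.~Schl\"oter, and A.~Trehan. Competitive query minimization for stable matching with one-sided uncertainty. arXiv:2407.10170, 2024.
\bibitem[Buchbinder et~al.(2007)]{BJN07}
N.~Buchbinder, K.~Jain, and J.~Naor. Online primal-dual algorithms for maximizing ad-auctions revenue. In \emph{ESA}, 2007.
\bibitem[Hosseini et~al.(2021)]{HMSS21}
H.~Hosseini, V.~Menon, N.~Shah, and S.~Sikdar. Necessarily optimal one-sided matchings. In \emph{AAAI}, 5481--5488, 2021.
\bibitem[Hylland and Zeckhauser(1979)]{HyZe79}
A.~Hylland and R.~Zeckhauser. The efficient allocation of individuals to positions. \emph{Journal of Political Economy} 87(2):293--314, 1979.
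\bibitem[Irving et~al.(2006)]{IKMMP06}
R.~W. Irving, T.~Kavitha, K.~Mehlhorn, D.~Michail, and K.~Paluch. Rank-maximal matchings. \emph{ACM Transactions on Algorithms} 2(4):602--610, 2006.
\bibitem[Karlin et~al.(1988)]{KMRS88}
A.~R. Karlin, M.~S. Manasse, L.~Rudolph, and D.~D. Sleator. Competitive snoopy caching. \emph{Algorithmica} 3:79--119, 1988.
\bibitem[Karlin et~al.(1994)]{KMMO94}
A.~R. Karlin, M.~S. Manasse, L.~A. McGeoch, and S.~Owicki. Competitive randomized algorithms for nonuniform problems. \emph{Algorithmica} 11:542--571, 1994.
\bibitem[Peters(2022)]{Pet22}
J.~Peters. Online elicitation of necessarily optimal matchings. In \emph{AAAI}, 5164--5172, 2022. Full version: arXiv:2112.04227.
\bibitem[Shah and Yu(2026)]{ShYu26}
N.~Shah and Z.~Yu. The art of calling the winner by asking just enough questions: Competitive preference elicitation with next-best queries. arXiv:2608.29087, 2026.
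\bibitem[Xia and Conitzer(2011)]{XiCo11}
L.~Xia and V.~Conitzer. Determining possible and necessary winners given partial orders. \emph{Journal of Artificial Intelligence Research} 41:25--67, 2011.
\bibitem[Yao(1977)]{Yao77}
A.~C. Yao. Probabilistic computations: Toward a unified measure of complexity. In \emph{FOCS}, 1977.
\end{thebibliography}

\appendix
\section{Missing proofs}

\begin{proof}[Proof of Theorem~\ref{thm:polb}]
We use a random version of the instances of \citet{HMSS21} and \citet{Pet22}. Let $n=rk$ with $4\le r\le k$ and $k$ even. There are $k$ groups, each with $r$ agents and $r-1$ houses. The agents of a group rank its houses on top, and each of these houses is somebody's first choice. By default, everybody ranks the remaining set $Z$ of $k$ houses last. Group $j$ receives a mark $(a_j,i_j,h_j)$. Here $a_j$ is uniform in the group, $i_j$ is uniform in $[r,2r-1]$, and $(h_1,\dots,h_k)$ is a uniform ordering of $Z$, all independently.

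Reveal all first choices, the first $i_j$ choices of each $a_j$, and the first $r-1$ choices of one further suitable agent per group. The revealed prefixes contain a perfect matching, and one of least total rank is NPO. So $\opt\le4n$ in both models.

Fix a deterministic algorithm, and let $Q=\lfloor kr^2/24\rfloor$ and $\ell=k/2$. We bound the probability that it finds $\ell$ marks within $Q$ queries. Fix the times at which the first $\ell$ marks are found. The query finding the $i$th mark is determined by the earlier marks, and it fixes the agent and either the position or the house. This leaves at most $\max(r,k-i+1)\le2(k-i+1)$ possibilities for that mark. There are $r^{2(k-\ell)}(k-\ell)!$ choices for the remaining marks and $r^{2k}k!$ placements in total. The probability is thus at most $\binom Q\ell(2/r^2)^\ell\le(e/6)^\ell\le\frac12$.

If the algorithm stops with fewer than $\ell$ marks found, deleting the other marks gives a completion in which more than $\ell$ agents are matched at a rank greater than $n-k$. By Lemma~\ref{lem:pairs}, it has then asked $\Omega(k^2)$ hybrid queries, or at least $\ell(n-k)$ next-best queries. Taking $k=r^2$ gives $\E[\alg]=\Omega(n^{4/3})$ in the hybrid-query model. Taking $k=r$ gives $\E[\alg]=\Omega(n^{3/2})$ in the next-best model.
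\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ski}]
We have $C\le1+\sum_{t\ge1}c_t$, where $c_t=m_t(y_t-y_{t+1})+y_{t+1}$. The definition of $y_{t+1}$ gives $c_1,c_2\le1$ and $c_t\le\rho$ for all $t$. Suppose $s\ge3$ and $m\ge\max(2,m_s)$ is an integer. Since prices do not increase,
\begin{equation}\label{eq:y}
y_{s+i}\le\max\Bigl(0,\ \rho-(\rho-1)\bigl(\tfrac m{m-1}\bigr)^i\Bigr).
\end{equation}
As $(\frac m{m-1})^m\ge e$ and $(\rho-1)e=\rho$, we get $y_{s+m}=0$. Hence $\sum_{t\ge s}c_t\le\rho m_s$, which also holds if $m_s\le1$. Since $3\le2\rho$, it follows that
\[C\le3+\rho(s-3)+\rho m_s\le\rho(s-1+m_s).\]

For the second bound, let $m=m_2$. If $m\le1$, then $C\le2+m\le\rho(\frac32+m)$. Otherwise, \eqref{eq:y} with $s=3$ gives $y_{m+3}=0$, so $C\le3+\rho(m-1)+my_{m+2}$. We claim $my_{m+2}\le\frac35\rho$. For $m=2$, we have $2y_4\le2(2-\rho)\le\frac35\rho$. For $m\ge3$, the inequality $\ln\frac m{m-1}\ge\frac2{2m-1}$ gives $(\frac m{m-1})^{m-1}\ge e(1-\frac1{2m-1})$. Thus $my_{m+2}\le\frac{m}{2m-1}\rho\le\frac35\rho$. The bound now follows from $3\le1.9\rho$.
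\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twolb}]
Fix $k\ge12$ and let $L=k^2$ and $m=Lc$, where $c\to\infty$. A set $Z$ of $m$ houses is split into $L$ ordered classes of size $c$. There is a selector for every two consecutive houses of a class, and there are $L-k$ selectors for the set of first houses of the classes. In addition, $k+1$ \emph{searchers} rank a house $g$ first, a private house of type $1$ second, and by default $Z$ last. The numbers of agents and houses agree, and $3m\le n\le3m+L^2$.

The selectors can take distinct houses of $Z$ while avoiding any given set of at most $k$ houses from distinct classes. Indeed, the selectors within a class can leave out any one of its houses, and at least $L-k$ classes can leave out their first house.

We consider profiles in which some searchers $b$ have a mark $(b,R_b,h_b)$, where $R_b\in[4,2m]$ and the houses $h_b\in Z$ lie in distinct classes. By $(\ast)$, a $2$-optimal matching leaves one agent of each selector free and gives $g$ to a searcher. So $V_2=Z$, and no selector agent is in $U_3$. Moreover,
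\begin{equation}\label{eq:finish}
b\notin U_{R_b}\quad\text{for every marked searcher }b.
\end{equation}
To see this, suppose an $R_b$-optimal matching leaves $b$ free. It matches at most $k-1$ searchers into $Z$, all to their marked houses. We could add $(b,h_b)$ and rematch the selectors at the same ranks, a contradiction.

Let $m'=m-kc-1$. The adversary answers according to the current profile, starting with the default. Suppose a searcher $b$ has just revealed their $m'$th house of $Z$, and has revealed $y$ other houses. If $y\le m$, the adversary adds a mark $(b,R_b,h_b)$. Here $R_b\le y+4$ is the first unrevealed position from $4$ on, and $h_b$ is an unrevealed house from a class not used so far. Such a house exists because $kc+1$ houses of $Z$ are unrevealed. The mark is consistent with all earlier answers.

The output $M$ matches $k$ searchers into $Z$. We claim that for each of them there is $y_b\le m$ such that $b$ was asked at least $m'+y_b$ queries and $\min_t(t+m_t(b))\le y_b+4$. If $b$ is marked, take $y_b=y$ and use \eqref{eq:finish}. Otherwise take $y_b=m$. The second condition holds with $t=2$, and the first is clear if $b$ revealed $m'$ houses of $Z$.

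So suppose that $b$ is unmarked, revealed fewer than $m'$ houses of $Z$, and was asked fewer than $m'+m\le2m-3$ queries. Then some position $R\in[4,2m]$ is unrevealed, as is some house $h\ne M(b)$ in an unused class. Adding the mark $(b,R,h)$ gives a completion with $\rank(b,M(b))>2m$, contradicting \eqref{eq:finish}. This proves the claim.

Let $Y=\sum_by_b\le km$. Then $\alg\ge km'+Y$, and Lemma~\ref{lem:correct} gives $\opt\le Y+4k+(m+2)+3n$. Hence, as $c\to\infty$,
\[\frac{\alg}{\opt}\ge\frac{(k-1)m+Y}{10m+Y}-o(1)\ge\frac{2k-1}{k+10}-o(1).\]
Since $k$ is arbitrary, the theorem follows.
\end{proof}

For Theorem~\ref{thm:randlb}, we have to hide the last relevant round from an algorithm that samples agents. We encode this round in the exact number of marks, which cannot be determined without searching almost everywhere.

\begin{lemma}\label{lem:count}
Place $\nu\ge2$ independent uniform points in a finite set. A deterministic procedure adaptively inspects subsets and sees the multiset of points in each. Suppose it always leaves at least a fraction $\theta>0$ of the set uninspected. Then the distributions $P_\nu$ and $P_{\nu-1}$ of its final view, with $\nu$ and $\nu-1$ points, have total variation distance at most $1/\sqrt{\theta\nu}$.
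\end{lemma}
\begin{proof}
A view with $f$ points and uninspected fraction $u$ has probability $\gamma\,\nu(\nu-1)\cdots(\nu-f+1)u^{\nu-f}$, where $\gamma$ does not depend on $\nu$. With $Y=\nu-f$, we obtain
\[\Lambda:=\frac{P_{\nu-1}}{P_\nu}=\frac Y{\nu u},\qquad\frac{P_{\nu-2}}{P_\nu}=\frac{Y(Y-1)}{\nu(\nu-1)u^2}.\]
Both ratios have expectation $1$ under $P_\nu$. Writing $Y^2=Y(Y-1)+Y$ gives $\E[\Lambda^2]\le\frac{\nu-1}\nu+\frac1{\theta\nu}$. Thus $\E|\Lambda-1|\le1/\sqrt{\theta\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:randlb}]
Fix integers $J\ge D\ge2$ and $\eta\in(0,1)$. Put $p=1/D$ and $\theta=\eta^3/J$. Starting with $K_{J+1}=1$, choose integers $K_J<\dots<K_1=K$ such that $\nu_j=K_j-K_{j+1}$ satisfies
\begin{equation}\label{eq:scales}
K_{j+1}/\sqrt{\theta\nu_j}\le\eta/J^2\qquad\text{for all }j\in[J].
\end{equation}
Let $m=D\Delta$ and $N=m^2$. Asymptotic notation refers to $\Delta\to\infty$.

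\paragraph{The instance.} There is an $(N,K)$-block with agent set $B$, a house $g$, and a set $Z$ of $m$ houses that everybody ranks last by default. Another $m-K+1$ agents rank $g$ first and, for $\ell\in[2,K+1]$, a private house of type $\ell-1$ in position $\ell$. Let $t_j=K+1+j\Delta$ and call $W_j=[t_{j-1}+1,t_j]$ the $j$th \emph{window}.

Draw independent bits $\xi_1,\dots,\xi_J$ with $\Pr[\xi_j=1]=p$. Window $j$ receives $\nu_j+\xi_jK_{j+1}$ independent uniform marks from $B\times W_j\times Z$. A set of marks is \emph{clean} if no two share an agent or a house. This has probability $1-o(1)$, and the instance is drawn conditioned on it.

\paragraph{The optimum.} Let $F$ be the first $j$ with $\xi_j=1$, or $\infty$ if there is none. If $F<\infty$, the first $F$ windows contain exactly $K$ marks. By $(\ast)$, every $t_F$-optimal matching uses all of them and hence covers $B$. Also $V_{K+1}=Z$. Lemma~\ref{lem:correct} gives $\opt\le N\min(F\Delta,m)+o(Nm)$, so
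\begin{equation}\label{eq:opt}
\E[\opt]\le\bigl(1-(1-p)^D+o(1)\bigr)Nm.
\end{equation}

\paragraph{Removing the dependence on $\xi$.} Fix a deterministic algorithm. We run it on unconditioned marks, showing it the marks found by each query, and abort if those found are not clean. Let $u_j$ be the fraction of triples in $B\times W_j\times Z$ that involve no probed position. Window $j$ is \emph{exposed} once $u_j<\theta$.

Let $X_\xi$ be the number of queries until the run ends or a window with $\xi_j=1$ is exposed, capped at $JNm$. Whether the next query exposes a window is known before its answer. So $X_\xi$ is determined by a view in which $u_j\ge\theta$ for all $j$ with $\xi_j=1$. Remove the extra marks of these windows one at a time, and apply Lemma~\ref{lem:count} each time with the marks of the other windows fixed. By \eqref{eq:scales}, the total variation distances sum to at most $\eta/J$. Thus
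\begin{equation}\label{eq:null}
\E[\alg]\ge\E_0[X_\xi]-(\eta+o(1))Nm,
\end{equation}
where under $\E_0$ each window $j$ has exactly $\nu_j$ marks, independently of $\xi$.

\paragraph{The cost of exposing windows.} Fix a clean placement of these $K-1$ marks. By $(\ast)$, all unmarked agents of $B$ are in $U_{t_J}$, and all unmarked houses of $Z$ are in $V_{t_J}$. By Lemma~\ref{lem:cert}(a), when the algorithm stops, each unmarked agent of $B$ has revealed all windows or at least $m-K$ houses of $Z$. At that point $u_j\le K/N+K/m<\theta$ for all $j$. So all windows are exposed, say in the order $j_1,\dots,j_J$ after $C_1\le\dots\le C_J$ queries. Let $I$ be the first $i$ with $\xi_{j_i}=1$, or $J$ if there is none. Then $X_\xi\ge\min(C_I,JNm)$ and $\Pr[I\ge i]=(1-p)^{i-1}$ for $i\in[J]$.

For $a\in B$, let $\alpha_{a,i}$ and $\beta_{a,i}$ be the unprobed fractions of $W_{j_i}$ and of the last $m$ positions of $a$ after $C_i$ queries. The average of $\alpha_{a,i}\beta_{a,i}$ over $B$ is less than $\theta$. By Markov's inequality, at least $(1-\eta)N$ agents satisfy $\alpha_{a,i}\beta_{a,i}\le\eta^2$ for all $i$.

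For such an agent, let $b$ be the first $i$ with $\beta_{a,i}\le\eta$, or $J+1$ if there is none. Then $\alpha_{a,i}\le\eta$ for all $i<b$. So among the first $C_I$ queries, the number addressed to $a$ is at least $1-\eta$ times
\[\Delta\min(I,b-1)+m\cdot\mathbf 1[I\ge b].\]
This quantity never exceeds $Jm$. For $b\le J$, its expectation is $m(1-(1-p)^{b-1})+m(1-p)^{b-1}=m$. For $b=J+1$, it is $m(1-(1-p)^J)$. Summing over the agents and using \eqref{eq:opt} and \eqref{eq:null}, we obtain
\[\frac{\E[\alg]}{\E[\opt]}\ge\frac{(1-\eta)^2\bigl(1-(1-p)^J\bigr)-\eta}{1-(1-p)^D}-o(1).\]
Letting $\eta\to0$, then $J\to\infty$, and then $D\to\infty$ gives $\frac e{e-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nb}]
For $n=2$, one query suffices. For $n\ge3$, run Algorithm~\ref{alg:main} and close an agent as soon as their price is $0$. This is essentially the algorithm of \citet{Pet22}, and it uses only next-best queries. Let $C_a\le n-1$ be its number of queries to $a$. Fix an optimal certificate and put $\sigma_a=\frac32q_a-C_a$.

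If some $q_a=0$, then Lemma~\ref{lem:cert}(b) gives $\opt\ge(n-1)^2\ge\frac23n(n-1)$, and we are done. So let $q_a\ge1$ for all $a$. At most one agent $a$ is hidden. If $a$ exists, let $c$ receive the first choice of $a$ in $M$. By Lemma~\ref{lem:cert}(b), $q_c\ge n-1$, so $\sigma_c\ge\frac{n-1}2$.

Suppose first that $C_b\le q_b+1$ for all $b$. Then $\sigma_b<0$ only if $q_b=1$ and $C_b=2$, in which case $\sigma_b=-\frac12$. If $b$ is hidden, then $c$ pays for this. Otherwise $b\in U_1$ receives their first choice and has a partner $b'$ with $C_{b'}=2$. As $b\ne c$, the partner is not hidden, so $q_{b'}\ge2$ and $\sigma_{b'}\ge1$. The partners are distinct and differ from $c$. Hence $\sum_b\sigma_b\ge0$.

Now suppose $C_a>q_a+1$ for some $a$. Then $a\in U_{q_a+1}$, and Lemmas~\ref{lem:structure}(a) and~\ref{lem:cert}(a) show that $a$ is the hidden agent and that $h=M(a)\in V_{q_a+1}\subseteq V_2$. Also $n\ge4$ and $\sigma_a+\sigma_c\ge\frac32-\frac{n-1}2$. It suffices to show $\sigma_b\ge\frac12$ for each other agent $b$. Since $C_b\le q_b+1$, this can only fail if $q=q_b\le2$ and $b\in U_q$.

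In that case, take a $q$-optimal matching leaving $b$ free, and switch $M^q$ along the path of their symmetric difference that starts at $b$. The result is $q$-optimal and covers the same houses as $M^q$, with $b$ replaced by an agent $b'$ who has $\rank(b',M(b'))>q$. Take a completion in which $a$ ranks $h$ last and $b$ ranks $h$ at position $q+1$, leaving all other lists and the first $q$ choices of $a$ and $b$ unchanged. Give $h$ to $b$ and, if $b'\ne a$, give $M(b')$ to $a$. All remaining agents keep their houses from $M$. If $b'=a$, a rank $n$ is replaced by $q+1<n$. Otherwise, a rank of at least $q+1$ is replaced by $q+1$, and a rank $n$ by a smaller one. Both contradict that $M$ is NRM.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:check}]
We may assume that the given matching $M$ is perfect. With weights $w(i)=(n+1)^{n-i}$, the rank-maximal matchings are those of maximum weight. Let $\gamma(a,h)$ be the maximum of $w(\rank(a,h))-w(\rank(a,M(a)))$ over the linear extensions of the partial order of $a$. Lists are completed independently, so $M$ is NRM if and only if no perfect matching has positive $\gamma$-weight. It remains to compute $\gamma$. Clearly $\gamma(a,M(a))=0$, so let $h\ne M(a)$.

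Let $S$ be the set of houses forced below $M(a)$, so that $\ell=n-|S|$ is the worst possible rank of $M(a)$. If $h\notin S$ and $x$ houses are forced above $h$, then one extension has $h$ at its best rank $x+1$ and $M(a)$ at rank $\ell$. Thus $\gamma(a,h)=w(x+1)-w(\ell)$.

If $h\in S$ and $x$ houses are forced between $M(a)$ and $h$, then their ranks always differ by at least $x+1$, and one extension has them at ranks $\ell$ and $\ell+x+1$. Since $w(i+j)-w(i)$ increases in $i$ and decreases in $j$ for $j\ge1$, we get $\gamma(a,h)=w(\ell+x+1)-w(\ell)$.
\end{proof}

\end{document}
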